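\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Classification of integrable hydrodynamic equations for invariant chiral currents of the WZNW and string models with constant torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The WZNW and string models with the constant torsion of a compact simple Lie algebra are considered in terms of invariant chiral currents of arbitrary degree. For rank at least three it is shown that one additional commuting charge forces a current to be a power of the quadratic Casimir density or a twisted period of a $\vee$-system. For rank at least eight, except for $SU(9)$ and $SO(16)$, the complete lists of diagonalizable equations and of commuting pairs of charges are obtained. The two excluded algebras carry additional families, which come from $E_8$.
\end{abstract}
\maketitle
\tableofcontents

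\section{Introduction}

The local conservation laws of the two-dimensional WZNW model are built from its chiral currents. Let the torsion be given by the structure constants of a compact simple Lie algebra $\mathfrak g$ of rank $n$. The initial chiral currents then have the Poisson bracket
\begin{equation}
\{U_\mu(x),U_\nu(y)\}=C_{\mu\nu}^{\lambda}U_\lambda\,\delta(x-y)+\delta_{\mu\nu}\partial_x\delta(x-y). \label{km}
\end{equation}
By an \emph{invariant current} we mean a real homogeneous invariant polynomial $P(U)$. Polynomials in $C_2=(U,U)$ are called \emph{radial}. The charge $H_P=\int_0^{2\pi}P\,dx$ generates the flow $U_t=\partial_x\nabla P$. For the point $u$ of the Cartan subalgebra $V$ conjugate to $U$, this gives the hydrodynamic equation
\begin{equation}
u_t=P''(u)\,u_x, \label{flow}
\end{equation}
where $P''$ is the Hessian. If (\ref{flow}) has Riemann invariants, it is integrable by the generalized hodograph method \cite{Ts}.

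Cirilo-Lombardo and Gershun \cite{CG} obtained integrable equations of this kind for $SU(2)$, $SO(3)$, $SP(2)$, $SU(3)$ and for infinite rank. They argued that integrability is lost for the other algebras. This cannot hold for every Hamiltonian. Evans, Hassan, MacKay and Mountain \cite{EHMM,EHMM2} found commuting charges for all classical algebras, and Evans \cite{Ev} did so for all simple algebras; see also \cite{LMV}. The problem is therefore to find all integrable currents.

The known families are related to the $\vee$-systems of Veselov \cite{Ve}. Consider a tensor
\begin{equation}
c=\sum_{\beta\in\mathcal A}k_\beta\frac{\beta\otimes\beta\otimes\beta}{(\beta,u)},\qquad k_\beta\neq0, \label{vee}
\end{equation}
where $\mathcal A\subset V_{\mathbb C}$ is a finite set of non-collinear vectors. Let $c_X$ be the matrix obtained by contraction with $X$. We call $c$ a $\vee$-system if the $c_X$ commute and $c_u=1$. Its twisted periods \cite{Du} of degree $d$ are the solutions of
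\begin{equation}
P''=(d-1)\,c_{\nabla P}. \label{tp}
\end{equation}
Polynomial solutions for given $\vee$-systems were studied by Feigin and Silantyev \cite{FS} and by Feigin and Veselov \cite{FV}. The closest converse results that we know are the low-degree calculations in \cite{EHMM} and a theorem of Kang \cite{Ka}. Kang shows, in types $A$ and $D$ and for $d-1$ coprime to the Coxeter number, that a Hessian identity with one prescribed cubic or quartic current implies (\ref{tp}). Here neither the currents nor the $\vee$-system are prescribed.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $n\ge3$ and let $P$ be a non-radial invariant current of degree $d\ge3$.}

\emph{(i) If $\{H_P,H_Q\}=0$ for one invariant current $Q$ of degree at least $3$, not proportional to $P$, then (\ref{flow}) has Riemann invariants.}

\emph{(ii) Equation (\ref{flow}) has Riemann invariants if and only if $P$ is a twisted period of a Weyl-invariant $\vee$-system. This system is unique. The invariant currents whose charges commute with $H_P$ are exactly its invariant polynomial twisted periods.}
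\medskip

Let $K^a_m(x_1,x_2,\dots)$ be the coefficient of $z^m$ in $\prod_i(1-zx_i)^a$. If this coefficient vanishes identically, let $K_m^a$ be its derivative in $a$. We use the standard coordinates $u_i$ on $V$, with $\sum u_i=0$ for $SU(N)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $n\ge8$ and $\mathfrak g\ne su(9),so(16)$. Consider the linear spans of the following families.}

\emph{(a) For $SU(N)$, one family: $K_d^{(d-1)/N}(u)$ with $d\not\equiv1 \pmod N$.}

\emph{(b) For $SO(2n+1)$, $SP(2n)$ and $SO(2n)$, one family for each real $k$: the currents $K_{d/2}^{k(d-1)}(u_1^2,\dots,u_n^2)$ with $d$ even. For $SO(2n)$ the family also contains}
\begin{equation}
\Pi_{l,j}=[z^j]\prod_i u_i^{l}\,(1-z/u_i^2)^{l/2},\qquad l\ \text{odd},\quad 0\le 2j<l,\quad l=2k(nl-2j-1). \label{pf}
\end{equation}

\emph{(c) For $E_8$, one family: the invariant polynomial twisted periods of the root system, one in each degree $d$ with $d-1$ coprime to $30$.}

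\emph{A non-radial current of degree at least $3$ gives an equation with Riemann invariants if and only if it lies in one of these spans. Two non-proportional currents of degree at least $3$ have commuting charges if and only if both are radial or both lie in the same span. For $su(9)$ and $so(16)$ the lists (a) and (b) are incomplete.}
\medskip

The currents $K$ are those of \cite{EHMM} and their limits, and residues of the form (\ref{pf}) occur in \cite{FS}. What is new is Theorem 1 and the completeness of the lists.

Section II treats the characteristic velocities and proves part (i) of Theorem 1. In Section III the tensor $c$ is constructed and its poles are determined, which proves part (ii). Section IV contains the proof of Theorem 2. The string model is discussed in Section V, and Section VI gives concluding remarks.

\section{WZNW model and Riemann invariants}

In this section we show that one extra charge makes (\ref{flow}) diagonal. Throughout, $n\geq3$, $W$ is the Weyl group, and $(\,,)$ is extended bilinearly to $V_{\mathbb C}$.

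\subsection{Commutation relations}

Since $[U,\nabla P]=0$, the bracket (\ref{km}) gives $\{H_P,H_Q\}=\int(\nabla P,\partial_x\nabla Q)\,dx$. This vanishes on all loops exactly when the one-form $(\nabla P,\mathrm d\nabla Q)$ is closed, that is, when
\begin{equation}
[P'',Q'']=0. \label{com}
\end{equation}
At a regular point of $V$ the Hessians preserve $V$ and are scalar on each root plane. So (\ref{com}) need only be checked on $V$, as observed in \cite{Ev}. By Chevalley's theorem we may regard currents as $W$-invariant polynomials on $V$. For $P=C_2^m$ with $m\ge2$, condition (\ref{com}) says that $u$ is an eigenvector of $Q''$, which means that $Q$ is radial.

We often use the following fact: \emph{the roots outside a proper subspace span $V$}. Indeed, their span is preserved by every reflection, and $W$ is irreducible.

\subsection{Characteristic velocities}

\emph{Let $P$ be a real non-radial invariant polynomial, not necessarily homogeneous. On a dense open set the eigenvalues $p_a$ of $P''$ are simple and $\partial_ap_a\neq0$.} Here $\partial_a$ is the derivative along the unit eigenvector $e_a$.

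Let $p$ be an eigenvalue of constant multiplicity on an open set, with eigenspace $E$. For $X,Y\in E$ we have $P'''(X,Y,Z)=(X,Y)\,\mathrm dp(Z)$. By symmetry of $P'''$, $\mathrm dp|_E=0$ whenever $\dim E\ge2$. It thus suffices to exclude $\mathrm dp|_E=0$.

Assume this equality, and put $y=\nabla P-pu$ and $z=P-(y,u)-pu^2/2$. Then
\[
\mathrm dy+u\,\mathrm dp=(P''-p)\,\mathrm du,\qquad \mathrm dz+(u,\mathrm dy)+\tfrac12u^2\mathrm dp=0 .
\]
So $(p,y,z)$ has differential with kernel $E$, and depends only on local parameters $\tau_j$ of the leaves of $E$. A leaf satisfies the equations $z_{\tau_j}+(y_{\tau_j},u)+p_{\tau_j}u^2/2=0$, whose gradients span $E^\perp$. As in the classical theory of Dupin surfaces, it is therefore an open part of a round sphere or of an affine subspace.

The identity $\nabla P=pu+y$ persists on the complexification of this sphere or subspace. Every root $\alpha$ not orthogonal to the leaf vanishes at some point of the complexification. There $(\alpha,\nabla P)=0$ by invariance, so $(\alpha,y)=0$. Such roots span $V$. Hence $y=0$ and $P$ is radial, a contradiction.

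\subsection{One commuting charge}

Let $P,Q$ be as in Theorem 1(i), with $Q''e_a=q_ae_a$, and consider the points $x_a=(p_a,q_a)$ of the plane. For $a\ne b$,
\begin{equation}
(P''',Q''')(e_a,e_b,X)=(x_a-x_b)(\partial_Xe_a,e_b),\qquad
\partial_bx_a=(x_b-x_a)(\partial_ae_b,e_a). \label{cod}
\end{equation}
For distinct indices, $([e_b,e_l],e_a)$ is a nonzero multiple of $P_{abl}=P'''(e_a,e_b,e_l)$. So Riemann invariants exist exactly when all such $P_{abl}$ vanish. Suppose that one $P_{abl}$ is nonzero on a small open set.

By (\ref{cod}), the points $x_a,x_b,x_l$ lie on a line $q=fp+h$. Let $I$ be the set of all $i$ with $x_i$ on this line, and let $E$ be the span of these $e_i$. For $i\in I$, the derivative $\partial_i$ moves at least two other points along the line, so $\partial_if=\partial_ih=0$. Hence $\partial_iq_i=f\partial_ip_i$. Since $\partial_ip_i\ne0$, the point $x_i$ determines the slope and lies on no other line through three of the points. Consequently
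\begin{equation}
[e_i,e_j]\in\operatorname{span}(e_i,e_j)\qquad(i\in I,\ j\notin I). \label{inv}
\end{equation}

If $f$ were constant, $Q-fP$ would have a multiple Hessian eigenvalue and so would be radial. It is nonzero and has no terms of degree below $3$, so (\ref{com}) would make $P$ radial. Thus $\partial_jf\ne0$ for some $j\notin I$.

Put $y=\nabla Q-f\nabla P-hu$ and $z=Q-fP-hu^2/2-(y,u)$. Then
\begin{equation}
\mathrm dy+u\,\mathrm dh+\nabla P\,\mathrm df=(Q''-fP''-h)\,\mathrm du,\qquad
\mathrm dz+(u,\mathrm dy)+\tfrac12u^2\mathrm dh+P\,\mathrm df=0. \label{dy}
\end{equation}
The leaves of $E$ are the fibres of the algebraic map $(f,h,y)$. By (\ref{inv}) we may restrict to a leaf of $E+\mathbb Re_j$. On it $h,y,z$ are analytic functions of $t=f-f_0$. A dot denotes the $t$-derivative along the $e_j$-curves.

By (\ref{dy}), $\nu=\nabla P+\dot y+\dot hu$ is a nonzero multiple of $e_j$, so $\dot u=H\nu$ with $H\neq0$. Also $\partial_i\nu=(p_i+\dot h)e_i$ for $i\in I$, so $A=(\nu,\nu)$ depends only on $t$.

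\emph{Linearization.} We use the curvature spheres of Lie sphere geometry \cite{Ce}. Give the space of functions $\psi_0+(\psi_1,v)+\psi_2v^2/2$ of a vector $v$ the quadratic form $\langle\psi,\psi\rangle=\psi_1^2-2\psi_0\psi_2$. Set
\[
\kappa=\tfrac12(v-u)^2,\qquad \psi=(\nu,v-u)+(p_a+\dot h)\kappa,\qquad \varsigma=\ddot z+(\ddot y,v)+\tfrac12\ddot hv^2 .
\]
Then $\langle\psi,\psi\rangle=A$. By (\ref{dy}), $\langle\varsigma,\kappa\rangle=-\varsigma(u)=HA\ne0$, and
\[
\psi=\dot z+(\dot y,v)+\tfrac12\dot hv^2+P(u)+(\nabla P(u),v-u)+p_a\kappa .
\]
We differentiate this, using $\dot p_a=H(p_j-p_a)(p_a+\dot h)$ from (\ref{cod}):
\begin{equation}
\partial_i\psi=(\partial_ip_a)\kappa+(p_a-p_i)\partial_i\kappa\quad(i\in I),\qquad
\dot\psi=\varsigma+H(p_j-p_a)\psi. \label{psi}
\end{equation}
The coefficient of $\psi$ in the last equation is fixed by $\langle\psi,\psi\rangle=A$. It follows that $\psi=\chi/\rho$, where
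\begin{equation}
\dot\chi=\rho\,\varsigma,\qquad A\dot\rho=\langle\varsigma,\chi\rangle-\tfrac12\dot A\rho,\qquad (\chi,\rho)|_{t=0}=(\psi,1). \label{lin}
\end{equation}
This system is linear and its coefficients depend only on $t$. Thus $\chi$ and $\rho$ are affine functions of the initial $\psi$, holomorphic for $t$ in a disc.

Let $M$ be the complex Zariski closure of the graph of $p_a$ over the leaf $t=0$. Replace it by a smooth Zariski-open part on which the spectrum is simple and $\partial_ap_a$, $\psi_2$, $P_{abl}$ are nonzero. We regard $\chi,\rho$ as functions on the product of the disc and $M$. From now on $\partial_i$ acts on $M$.

By (\ref{inv}) the $t$-flow preserves the direction $e_a$. Hence, by (\ref{psi}), $\Xi=\rho\,\partial_a\chi-\chi\,\partial_a\rho$ is proportional to $(v-u(t))^2$. So $\chi_2/\rho-\dot h$ is an eigenvalue of $P''(-\Xi_1/\Xi_2)$, and this identity continues analytically to the whole product. A polynomial matrix has finite eigenvalues at finite points. Therefore
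\begin{equation}
\rho=0,\quad\partial_a\rho\ne0\quad\Longrightarrow\quad\chi_2=0. \label{imp}
\end{equation}

\emph{Zeros of $\rho$.} We claim that $\rho=0$ has a branch $t=t_*(u)$ with $\partial_at_*\ne0$. Otherwise the zero set of each $\rho(t,\cdot)$ is invariant under the line field $e_a$. Let $\Gamma$ be the smooth part of the Zariski closure of one $e_a$-curve. Shrink the disc so that no $\rho(t,\cdot)$ vanishes identically on $\Gamma$.

At $t=0$ we have $\partial_a\dot\rho=H\partial_ap_a\ne0$. Hence the functions $\rho(t,\cdot)$ on $\Gamma$ represent uncountably many classes modulo constant factors. The units of a variety modulo constants form a finitely generated group \cite{Ro}, so some $\rho(t,\cdot)$ has a zero on $\Gamma$. Since $\rho(0,\cdot)=1$, Rouch\'e's theorem shows that the zero sets cover an open part of $\Gamma$. The $e_a$-curves through its points are then not Zariski dense in $\Gamma$.

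However, all points with this property lie in countably many proper subvarieties. These are the zero sets of the Wronskians, along $e_a$, of bases of the polynomials of bounded degree on $\Gamma$. This contradicts Baire's theorem and proves the claim.

\emph{Conclusion.} If $t_*$ is a simple zero of $\rho$, then $\partial_a\rho\ne0$ there, and $\chi_2=\dot\chi_2=0$ by (\ref{imp}) and (\ref{lin}). So one of $\rho,\chi_2$ has a multiple zero at $t_*$. Near a generic point of the branch, a suitable $t$-derivative $r(t,\psi)$ of this function has a zero of order exactly two. Let $\bar r_t$ be the linear part of the affine function $r(t,\cdot)$.

Differentiating $r(t_*,\psi)=0$ and using (\ref{psi}), we find $\bar r_{t_*}(\kappa)=0$ and $\bar r_{t_*}(\partial_i\kappa)=0$ for $i\in I\setminus\{a\}$. Differentiating $\dot r(t_*,\psi)=0$ along $e_a$ gives $\dot{\bar r}_{t_*}(\kappa)\ne0$. Finally, differentiating $\bar r_{t_*}(\kappa)=0$ along $e_i$ gives $\partial_it_*=0$ for $i\in I\setminus\{a\}$.

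Thus $[e_b,e_l]$ annihilates $t_*$, and so has no $e_a$-component. This contradicts $P_{abl}\ne0$ and proves Theorem 1(i).

\section{Integrable currents and associativity equations}

In this section $P$ is a non-radial current for which (\ref{flow}) has Riemann invariants $r^a$. We construct a rational solution of the associativity equations and show that it is a $\vee$-system.

\subsection{Structure tensor}

Put $D_a=\partial/\partial r^a$, $D_au=H_ae_a$ and $\phi_a=(u,e_a)$. The coordinates are orthogonal, so for $a\neq b$
\begin{equation}
D_be_a=\gamma_{ab}e_b,\qquad D_aH_b=\gamma_{ab}H_a,\qquad D_b\phi_a=\gamma_{ab}\phi_b. \label{rot}
\end{equation}

First we show that no $\phi_a$ vanishes identically. Suppose that $\phi_a\equiv0$ for $a\in I\ne\emptyset$, and $\phi_b\ne0$ for $b$ in the complement $J$. Then $\gamma_{ab}=0$ for $a\in I$, $b\in J$. The $J$-leaves are thus open parts of linear subspaces $V_\tau$, where $\tau=(r^a)_{a\in I}$, and each $e_a$ is constant along them. The $H_b$ and $\phi_b$ do not depend on $\tau$. Hence $u=\Phi_\tau y$, where $\Phi_\tau:V_0\to V_\tau$ is a linear isometry and $y$ depends only on the $r^b$.

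Since $(d-1)\nabla P=P''u$ lies in $V_\tau$, we have $\nabla P(\Phi_\tau y)=\Phi_\tau\nabla P_0(y)$ with $P_0=P|_{V_0}$. Write $D_a\Phi_\tau=e_a\otimes\ell(\tau)$. Differentiation gives
\[
p_a\,(\ell,y)=(\ell,\nabla P_0(y)),
\]
and $p_a=(P''e_a,e_a)$ is polynomial in $y$. It follows that $P_0''\ell=p_a\ell$ on $\ell^\perp$. The nonzero polynomial $\det(y,P_0''y,(P_0'')^2y,\dots)$ therefore vanishes on $\ell^\perp$. So the direction of $\ell$ is constant, and $D_ap_a=0$. This contradicts Section II\,B.

Dilations preserve the eigendirections, so we can rescale each $r^a$ to obtain $\sum_aD_au=u$. Then $H_a=\phi_a$, and (\ref{rot}) gives the Egorov symmetry $\gamma_{ab}=\gamma_{ba}$. As in the theory of Frobenius manifolds \cite{Du}, define
\begin{equation}
c=\sum_a\frac{e_a\otimes e_a\otimes e_a}{\phi_a}=\sum_ae_a\otimes e_a\,\mathrm dr^a. \label{c}
\end{equation}
This matrix one-form is closed because $\gamma$ is symmetric. So locally $c=F'''$ for a function $F$.

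The matrix $c_X$ is the unique matrix that commutes with $P''$ and sends $u$ to $X$. Hence $c$ is rational, $W$-invariant and homogeneous of degree $-1$. The $c_X$ commute, and $c_u=1$. A current commutes with $P$ exactly when it satisfies (\ref{tp}) with its own degree; in particular $P$ satisfies (\ref{tp}).

Conversely, let $P$ satisfy (\ref{tp}) for some $\vee$-system. Its tensor is diagonal in the frame $e_a$, and so equals $\sum e_a^{\otimes3}/\phi_a$. The diagonal entries of $\mathrm dc=0$ say that the forms $(e_a,\mathrm du)/\phi_a$ are closed. These give Riemann invariants.

For Theorem 1(ii) it remains to prove that (\ref{c}) has the form (\ref{vee}).

\subsection{Local form of the poles}

Let $D\subset V_{\mathbb C}$ be an irreducible polar hypersurface of $c$, of order $m$. It is a cone. Near a generic point choose a local equation $f$ such that $\xi=\nabla f$ has constant square, $1$ or $0$. In the second case we call $D$ \emph{null}. The matrix $S=f''$ satisfies $S\xi=0$ and $\partial_\xi S=-S^2$.

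The monodromy of $F$ around $D$ is a polynomial of degree at most two. So $F-q\log f$ is meromorphic for some such polynomial $q$. If $m=1$, then $q$ vanishes doubly on $D$. In that case $D$ is a hyperplane $\beta^\perp$, and the polar part of $c$ is one term of (\ref{vee}). If all poles are simple, the remainder is a polynomial of degree $-1$ and vanishes. \emph{We therefore have to exclude $m\ge2$.}

For $m\ge2$ write $F=g\,\Phi(f)+F_1$, where $\Phi'''=f^{-m}$ and $g$ is holomorphic and not identically zero on $D$. For $m=2$ and $m=3$ the function $F_1$ is holomorphic, and $gf$, respectively $g$, is a multiple of $q$. For $m\ge4$ we have $F_1=q\log f$. Then
\begin{equation}
c=\Phi'''g\,\xi^3+\Phi''(g\,\xi\cdot S+\nabla g\cdot\xi^2)+\Phi'(g\nabla S+\nabla g\cdot S+\xi\cdot g'')+\Phi g'''+F_1''', \label{exp}
\end{equation}
where each dot denotes the sum over the three placements of indices. We substitute this in the associativity equation
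\begin{equation}
(c_XX,c_YZ)=(c_XY,c_XZ). \label{as}
\end{equation}

\emph{Non-null poles.} Take $X=\xi$ and $Y,Z\perp\xi$. The terms of order $f^{1-2m}$ give $S=0$ on $D$, so $D$ is a hyperplane and $f$ is linear. For $m\ge3$ the terms of order $f^{2-2m}$ give
\[
(m-1)\,g\,\partial_Y\partial_Zg=(m-2)\,\partial_Yg\,\partial_Zg .
\]
For $m=2$ the function $g$ is affine. By homogeneity, in both cases
\begin{equation}
D=\beta^\perp,\qquad g|_D=(\ell,u)^{m-1},\qquad 0\ne\ell\perp\beta. \label{ell}
\end{equation}

\emph{Null poles.} Now $D$ is ruled by the lines $u+t\xi$, along which $\xi$ is constant. A dot denotes $\partial_\xi$. Choose a null vector $\eta$ with $(\eta,\xi)=1$, and let $S$ act on $\xi^\perp/\xi$. We claim that on $D$
\begin{equation}
\dot gS=gS^2. \label{T}
\end{equation}
For $m=2$ this is the vanishing of the logarithmic term in $c(\xi,Y,Z)$. For $m\ge3$ take $X=\eta$ and $Y,Z\perp\xi,\eta$ in (\ref{as}). The terms of order $f^{2-2m}$ give
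\[
g\,(\Phi'''\Phi'+\Phi''^2)\,(\dot gS-gS^2)(Y,Z)=0,
\]
and the middle factor is nonzero.

Call a point of a generic line \emph{special} if it is focal (a pole of $S$) or is a zero of $g$ of order at least $m-1$. \emph{There is at most one special point.}

Indeed, if $S\ne0$, then (\ref{T}) and $\dot S=-S^2$ give $S=S_0/(1+\lambda t)$ and $g=g_0(1+\lambda t)$. If $S=0$, then $D$ is a hyperplane, and for $m\le3$ the function $g$ is a polynomial of degree at most $m-1$. For $S=0$ and $m\ge4$, equation (\ref{as}) with $X=\eta$, $Y=Z=\xi$ gives
\[
(m-1)\,g\dddot g=(m-3)\,\dot g\ddot g .
\]
Two integrations show that a solution with a multiple zero is $\mathrm{const}\,(t-t_0)^{m-1}$.

\subsection{Poles on a mirror}

Let $L$ be a germ of codimension two in a mirror $\alpha^\perp$, with nondegenerate normal plane. Let $\mu$ be the pole order of $c$ along $L$. At a generic $u_0\in L$ put
\[
c^0(v)=\lim_{\epsilon\to0}\epsilon^\mu c(u_0+\epsilon v).
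\]
This tensor depends only on the normal part of $v$. It is closed, commutative, homogeneous of degree $-\mu$ and invariant under the reflection $s_\alpha$.

Every polar branch through $L$ is a hyperplane or is null. For a null branch, the limits of its normals at generic points of $L$ are null and orthogonal to $L$ \cite{Wh}. Its conormal variety is invariant under $(u,\xi)\mapsto(u+t\xi,\xi)$. So the branch is one of the two smooth hypersurfaces swept out by the null normals of $L$. Thus all branches are smooth and pairwise transversal. For a branch of order $m$ with leading coefficient $g$, it follows that
\begin{equation}
\operatorname{ord}_Lg\ge m-\mu, \label{ord}
\end{equation}
with equality exactly when $c^0$ has a pole of order $m$ on its tangent hyperplane.

Suppose that $\mu\ge2$. For $X$ tangent to $L$ we have $-\mu c^0_X=\partial_vc^0_X=(\partial_Xc^0)_v=0$, so $c^0$ is a tensor on the normal plane. The $2\times2$ matrix $G=c^0_v$ satisfies $\partial_XG=(1-\mu)c^0_X$, and hence commutes with its derivatives.

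The traceless part of $G$ is nonzero, since a nonzero symmetric tensor cannot have all $c^0_X$ scalar. So it has constant direction. It is not nilpotent, because its kernel would be an $s_\alpha$-invariant null line of the normal plane. Therefore, in suitable orthonormal coordinates,
\begin{equation}
c^0=a_1\frac{\mathrm dv_1^3}{v_1^\mu}+a_2\frac{\mathrm dv_2^3}{v_2^\mu}. \label{split}
\end{equation}
In particular, \emph{if $\mu\ge2$, then $L$ lies in a non-null polar hyperplane of order at least $\mu$}.

\subsection{Absence of multiple poles}

\emph{Non-null poles.} Among the hyperplanes (\ref{ell}) choose one of largest order $m\ge2$. Normalize $\beta$ and the roots to have square $1$, and put $\Pi=\operatorname{span}(\beta,\ell)$. Consider a root $\alpha\notin\Pi$.

If $(\alpha,\beta)=0$, then $s_\alpha$ preserves the line of $\ell$, so $\alpha\perp\Pi$. If $(\alpha,\beta)^2\ne0,1$, apply the preceding subsection to $L=\alpha^\perp\cap\beta^\perp$. Here $\operatorname{ord}_Lg=0$, so $\mu\ge m$, and $\mu=m$ by maximality. Then $\beta$ and $s_\alpha\beta$ are the two axes in (\ref{split}), which gives $(\alpha,\beta)^2=1/2$.

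The roots outside $\Pi$ span $V$, so $\beta$ is real. Hence each of these roots is orthogonal to $\Pi$ or has $(\alpha,\beta)^2=1/2$.

Next let $\gamma\in\Pi$ be a root neither parallel nor orthogonal to $\beta$. Choose a root $\alpha\notin\Pi$ with $(\alpha,\gamma)\ne0$. Then $(\alpha,\beta)^2=(s_\gamma\alpha,\beta)^2=1/2$, which forces $(\alpha,\beta)=(\alpha,\gamma)(\gamma,\beta)$. This is impossible, since $(\alpha,\gamma)^2\le1/2$ in rank at least three.

Thus $(\alpha,w\beta)^2\in\{0,\frac12,1\}$ for all roots $\alpha$ and all $w\in W$. Any two of the vectors $\beta$, $s_\alpha\beta$ are then parallel or orthogonal, and they span $V$. In the resulting orthonormal basis every root is a root of $B_n$, up to scale. So $W$ is $W(B_n)$ or $W(D_n)$. The stabilizer of the line of $\beta$ acts irreducibly on $\beta^\perp$, but it must preserve the line of $\ell$. This is a contradiction.

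\emph{Null poles.} We now know that $\mu\le1$ in the preceding subsection. Let $D$ be null of order $m\ge2$, and take a generic line $u+t\xi$ on it. For each root with $(\alpha,\xi)\ne0$, the line meets $\alpha^\perp$ in one point. If this point is not focal, the nearby lines cut out a germ $L$ with nondegenerate normal plane $\operatorname{span}(\alpha,\xi)$. By (\ref{ord}) the point is then a zero of $g$ of order at least $m-1$.

So the point is special in either case. The unique special point therefore lies on a spanning set of mirrors, and is the origin. Hence $D$ is the cone $s=0$, where $s=u^2$.

On this cone $P''$ commutes with $u\otimes u$. So $\nabla P$ is parallel to $u$ there, and $P=0$ by Euler's identity. Write $P=s^jR$, where $j\ge1$ and $R$ is not divisible by $s$. Its degree $r$ is positive because $P$ is not radial. With $B=u\otimes\nabla R+\nabla R\otimes u$, equation (\ref{tp}) becomes
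\[
(d-1)\,c_{\nabla R}=\frac{4j(j-1)R\,u\otimes u}{s^2}+\frac{2j\,[(2-d)R+B]}{s}+R''.
\]
Since $(u,\nabla R)=rR\ne0$, this forces $m=2$. Then $F=a\,s\log s$ up to a holomorphic function, and the polar part of $c_{\nabla R}$ is
\[
-\frac{8arR\,u\otimes u}{s^2}+\frac{4a\,(rR+B)}{s}.
\]
The $s^{-2}$ terms must coincide. The matrix $B$ has rank at most $2<n$, so the $s^{-1}$ terms give $4a(d-1)=2j$ and $r=2-d<0$. This contradiction completes the proof of Theorem 1.

\section{Integrable WZNW models with $SU(N)$, $SO(N)$, $SP(2n)$ and $E_8$ constant torsions}

In this section $\mathfrak g$ is as in Theorem 2. We show that the $\vee$-system consists of roots, and then solve (\ref{tp}). We identify $\mathcal A$ with a set of lines and write $\varepsilon_i$ for the standard basis vectors. For $SU(N)$, where $N=n+1\geq10$, let $\omega_i$ be the projection of $\varepsilon_i$ to $V$.

\subsection{Counting inequality}

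The residues of $[c_X,c_Y]=0$ give the $\vee$-conditions \cite{Ve}
\begin{equation}
\sum_{\gamma\in\mathcal A\cap\Pi}k_\gamma(\beta,\gamma)\,\beta\wedge\gamma=0 \label{vc}
\end{equation}
for every plane $\Pi$ and every $\beta\in\mathcal A\cap\Pi$. In particular, if a plane contains only two lines of $\mathcal A$, they are orthogonal.

We combine this with the frame potential, which was applied to arrangements by de Borbon and Panov \cite{BP}; a related method gives the Sylvester--Gallai bounds of \cite{DSW}. Put
\[
T(\beta,\gamma)=\mathbf 1_{(\beta,\gamma)\ne0}-4\,\frac{|(\beta,\bar\gamma)|^2}{(\beta,\bar\beta)(\gamma,\bar\gamma)} .
\]
For $m$ lines in a plane, the sum of their Hermitian projectors has trace $m$, so its square has trace at least $m^2/2$. Hence, summing over ordered pairs,
\begin{equation}
\sum_{\beta\ne\gamma}T(\beta,\gamma)\le m(3-m). \label{fr}
\end{equation}
By (\ref{vc}), the sum over all pairs of distinct lines of $\mathcal A$ in a given plane is therefore at most zero.

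Let $\delta(\beta,\gamma)$ be the probability that $(\beta,w\gamma)\ne0$ for a uniformly random $w\in W$. For the orbit $O$ of the line $\gamma$, Schur's lemma gives
\[
\Delta(\beta,O):=\sum_{\gamma'\in O}T(\beta,\gamma')=|O|\,\big(\delta(\beta,\gamma)-4/n\big).
\]

We call the following lines \emph{elementary}: the roots for $E_8$; the roots and the $\omega_i$ for $SU(N)$; the lines with at most two nonzero coordinates for $SO$ and $SP$. All other lines are \emph{composite}. \emph{The sum of $T$ over the pairs of distinct lines of $\mathcal A$ that are not both elementary is at most zero.} We check this in each case.

For two distinct roots of $E_8$ or $SU(N)$ we have $T=0$. This settles $E_8$, and also $SU(N)$ when $\omega_i\notin\mathcal A$.

If $\omega_i\in\mathcal A$, then $T=0$ on elementary pairs outside the planes $\operatorname{span}(\omega_i,\omega_j)$. Inside such a plane, each composite line contributes at most $2[3-4(1-1/n)]\le-1$ with the elementary ones. By (\ref{fr}), $b$ composite lines contribute at most $b(3-b)\le b$ among themselves.

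For $SO$ and $SP$, omit the coordinate planes, which contain no composite lines. A remaining elementary pair has either disjoint supports and $T=0$, or supports $\{i,j\}$ and $\{i,l\}$. In the latter case $T$ averages to zero under the exchanges $i\leftrightarrow j$ in the first line and $i\leftrightarrow l$ in the second.

Since $T(\beta,\beta)\le-3$, we conclude that if $\mathcal A$ has composite lines, one of them satisfies
\begin{equation}
3+\sum_{O\ \rm composite}\Delta(\beta,O)+2\sum_{O\ \rm elementary}\Delta(\beta,O)\le0. \label{key}
\end{equation}
The sums run over the orbits in $\mathcal A$. We now show that (\ref{key}) fails for every composite $\beta$.

\subsection{Orthogonal, symplectic and $E_8$ torsions}

For $SO$ and $SP$, let $\beta$ and $\gamma$ have supports of sizes $s\ge3$ and $t\ge2$. Let $X$ be the size of the overlap of the supports of $\beta$ and $w\gamma$. If $X=1$, their product is nonzero. If $X\ge2$, it is nonzero for at least half of the sign choices.

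The last statement follows by changing one sign, except for $D_n$ with $X=n$. In that case we use Erd\H os's bound \cite{Er}: at most $\binom n{\lfloor n/2\rfloor}$ signed sums of $n$ nonzero numbers vanish. (For complex numbers, project to a generic real line.) This is less than half of $2^{n-1}$ for $n\ge9$.

Thus $\delta\ge\Pr(X=1)+\frac12\Pr(X\ge2)$. If $\Pr(X=1)\ge\Pr(X=0)$, then $\delta\ge1/2\ge4/n$. Otherwise the ratio of these probabilities, $st/(n-s-t+1)$, is less than $1$. Then $n-1\ge a+b$, where $a=st\ge6$ and $b=s+t-1\ge4$. Bounding $\delta$ below by the mean of $X-\frac34X(X-1)$, we obtain
\[
n\delta\ge a\Big(1-\frac34\,\frac{a-b}{n-1}\Big)\ge\frac a4+\frac{3ab}{2(a+b)}>4 .
\]
So $\Delta\ge0$ for all orbits except that of $\varepsilon_1$, for which $\Delta=s-4\ge-1$. Hence (\ref{key}) fails.

For $E_8$, the roots orthogonal to a composite line lie in a maximal parabolic subsystem other than $E_7$. Such a subsystem has at most $42$ of the $120$ root lines. So $\Delta>0$ for the orbit of roots. By averaging, a composite line has at least six nonzero coordinates in some basis of orthogonal roots. In any such basis $W$ contains all sign changes.

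Let $\beta,\gamma$ be composite. If $\gamma$ has at least three nonzero coordinates in every such basis, choose one in which $\beta$ has at least six. The supports of $\beta$ and $w\gamma$ always overlap, so $\delta\ge1/2$.

Otherwise $\gamma$ lies in the span of two orthogonal roots. The group $W$ is transitive on such pairs, so we may take $\gamma=x\varepsilon_1+y\varepsilon_2$ with $x\ne\pm y$. This vector has full support in the basis of roots given by the rows of the Sylvester--Hadamard matrix of order $8$. Again $\delta\ge1/2=4/n$, and (\ref{key}) fails.

\subsection{Unitary torsion}

Let $s(\beta)$ be $N$ minus the largest multiplicity of a coordinate of $\beta$. A composite line either has $s\ge3$, or is conjugate to $a\omega_1+b\omega_2$ with $ab(a+b)\ne0$.

First let $\beta=a\omega_1+b\omega_2$. A line $\gamma$ that is not a root has $K\ge3$ nonzero coordinates. Let $m_v$ be the multiplicity of a nonzero value $v$, and put $x=-a/b\ne1$. The sum $\sum m_vm_{xv}$ is bounded both by $\sum m_v^2$ and by $K^2-\sum m_v^2$, hence by $K^2/2$. So the number of pairs $i\ne j$ with $a\gamma_i+b\gamma_j\ne0$ is at least
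\[
2K(N-K)+K(K-1)-K^2/2\ge4N .
\]
The inequality follows by concavity from its cases $K=3$ and $K=N$. Thus $\delta(\beta,\gamma)\ge4/n$.

Translates of $\beta$ on disjoint pairs of indices are not orthogonal to $\beta$. So its own orbit has $\Delta\ge\binom{N-2}2-2N\ge8$. The roots have $\Delta\ge2(N-2)-2N=-4$. Hence (\ref{key}) fails for this $\beta$.

Now let $s(\beta)\ge3$. The coordinates of such a vector split into two groups with no common value, of sizes $t$ and $N-t$, where $3\le t\le N/2$. If $s\ge4$ we can take $t\ge4$. To see this, add the multiplicities in decreasing order.

The roots have $\Delta\ge3(N-3)-2N\ge0$, and the $\omega_i$ have $\Delta\ge3-4N/n\ge-13/9$. So (\ref{key}) fails once we prove that $\delta(\beta,\gamma)\ge4/n$ for $s(\gamma)\ge s(\beta)\ge3$.

Fix three disjoint pairs of positions, on each of which $\beta$ takes two different values. Let $\pi$ be the probability that the splitting of $w\gamma$, of size $t$, separates at least one pair. Exchanging the two positions of the first separated pair changes $(\beta,w\gamma)$. Therefore $\delta\ge\pi/2$, and it suffices to have $\pi\ge8/n$.

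With $\tau=t(N-t)$, Bonferroni's inequality gives
\[
\pi\ge\frac{6\tau}{N(N-1)}\Big(1-\frac{2(\tau-N+1)}{(N-2)(N-3)}\Big).
\]
The right side is concave in $\tau$. For $N\ge12$ it is at least $8/n$ at both $\tau=3(N-3)$ and $\tau=N^2/4$.

For smaller $N$ we use $1-\pi=[z^t](1+z^2)^3(1+z)^{N-6}/\binom Nt$. For $N=11$ and $t=3,4,5$ the values are $25/165$, $38/330$ and $46/462$, all below $1/5$. For $N=10$ and $t=4,5$ they are $22/210$ and $24/252$, both below $1/9$.

There remains $N=10$ with $s(\beta)=s(\gamma)=3$, where $\pi=104/120$. Write $\beta=\sum b_i\omega_i$ and $w\gamma=\sum g_i\omega_i$, each with three nonzero terms. Their product is
\[
\sum b_ig_i-\tfrac1{10}\Big(\sum b_i\Big)\Big(\sum g_i\Big).
\]
If the last term vanishes, the product is nonzero whenever the two triples share exactly one index. This has probability $63/120$. Otherwise the product is nonzero whenever the triple of $w\gamma$ avoids the three pairs, which adds $4/120$ to $\pi/2$. In both cases $\delta>4/9$.

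Thus, for all algebras in Theorem 2, every line of $\mathcal A$ is elementary.

\subsection{Equations for the invariant currents}

If a plane contains exactly three lines of $\mathcal A$, with $\beta+\gamma+\zeta=0$, then (\ref{vc}) gives $k_\beta(\beta,\zeta)=k_\gamma(\gamma,\zeta)$.

For $SO$ and $SP$, suppose that $\beta=\varepsilon_1-x\varepsilon_2\in\mathcal A$ with $x\ne0$. Its translate $\gamma=x(\varepsilon_2-x\varepsilon_3)$ has $k_\gamma=k_\beta/x^2$ and is not orthogonal to $\beta$. The only possible third line is $\zeta=x^2\varepsilon_3-\varepsilon_1$, and the relation gives $x^2=1$. So $c$ has a real weight $k$ on the vectors $\varepsilon_i\pm\varepsilon_j$, and the weight $1-2(n-1)k$ on the $\varepsilon_i$. Either weight may vanish.

For $SU(N)$, if $\omega_i\in\mathcal A$, the plane of $\omega_1$ and $\omega_2$ gives $k_\omega=-Nk_\alpha$. Then $c_u=Nk_\alpha+k_\omega=0$, which is impossible. So $\mathcal A$ consists of the roots, with weight $1/N$.

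For $E_8$ it consists of the roots of square $2$, with weight $1/30$. All these tensors are known to be $\vee$-systems \cite{Ve}. For $E_8$, Feigin and Silantyev \cite{FS} prove that (\ref{tp}) has an invariant polynomial solution of degree $d$ exactly when $d-1$ is an exponent modulo $30$, and that it is unique up to a factor. This gives (c).

For the classical algebras, the off-diagonal entries of (\ref{tp}) are the Euler--Poisson--Darboux equations
\begin{equation}
(x_i-x_j)\,\partial_i\partial_jP+a\,(\partial_i-\partial_j)P=0. \label{epd}
\end{equation}
For $SU(N)$ we have $x_i=u_i$ and $a=(d-1)/N$, and $P$ is extended to be invariant under simultaneous translation of the $u_i$. For $SO$ and $SP$ we have $x_i=u_i^2$ and $a=k(d-1)$. The diagonal entries follow from translation invariance and from homogeneity, respectively.

The products $\prod(1-zx_i)^a$ solve (\ref{epd}), and hence so does $K^a_m$. We show that it is the only symmetric solution of degree $m$, up to a factor. Let $N'$ be the number of variables. For $P=\sum b_\lambda x^\lambda$ the equations read
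\begin{equation}
(\lambda_i-a)(\lambda_j+1)\,b_{\lambda+\varepsilon_j}=(\lambda_j-a)(\lambda_i+1)\,b_{\lambda+\varepsilon_i}. \label{rec}
\end{equation}
The lexicographically leading exponent therefore satisfies $(\lambda_i-a)\lambda_j=0$ for $i<j$. By symmetry it is $(m,0,\dots)$ or $(a,\dots,a,a',0,\dots)$ with $0<a'\le a$.

The second form requires $a$ to be an integer with $a<m\le N'a$. In that range $b_{(m,0,\dots)}=0$. Indeed, use (\ref{rec}) to move units from the first exponent to exponents smaller than $a$, until the first equals $a+1$. Another exponent is then still smaller than $a$, and (\ref{rec}) makes the coefficient vanish. So the leading exponent is unique in all cases, and the solution space is one-dimensional.

For $SU(N)$, the coefficients $G_d$ of $\prod(1-zu_i)^a$ satisfy
\[
\sum_i\partial_iG_d=(d-1-Na)\,G_{d-1}.
\]
If $a=(d-1)/N$ is not an integer, $K^a_d=G_d$ is translation invariant. If it is an integer, then $\sum\partial_iK^a_d=-NG_{d-1}\ne0$, so there is no current of degree $d$. This gives (a).

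For $SO(2n)$ the parts of $P$ that are even and odd in $u_1$ solve (\ref{epd}) separately. In the odd part all $\lambda_i$ are positive half-odd integers. The leading exponent is then $(a,\dots,a,a-j)$, with $l=2a$ odd and $0\le2j<l$. It is realized by $\Pi_{l,j}$, which has degree $nl-2j$. This gives (b).

None of these solutions of degree at least $3$ is radial, since (\ref{tp}) would then make $P''$ scalar. Together with Theorem 1, this proves the classification.

Finally, $W(A_8)$ and $W(D_8)$ are subgroups of $W(E_8)$. So the currents (c) are also invariant currents of $su(9)$ and $so(16)$, with commuting charges. Their $\vee$-system has $120$ lines. By its uniqueness, those of degree at least $3$ are not in the lists (a) or (b). Theorem 2 is proved.

As an example, the quartic $SU(N)$ current used in \cite{CG} is proportional to $\operatorname{Tr}U^4-\frac1N(\operatorname{Tr}U^2)^2$. For $N\ge10$, the only non-radial quartic current with Riemann invariants is
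\[
\operatorname{Tr}U^4-\frac{3}{2N}(\operatorname{Tr}U^2)^2 .
\]
The flow of the former therefore has no Riemann invariants. Its only conserved invariant polynomial densities are the linear combinations of $1$, $C_2$ and the current itself.

\section{String model with constant torsion}

For the string model of WZNW type considered in \cite{CG}, the transverse chiral currents in the light-cone gauge obey (\ref{km}). Theorems 1 and 2 therefore apply to it without change. They also classify the commuting local charges of one chirality in the principal chiral model, with any coefficient of the Wess--Zumino term. There the ultralocal terms of the bracket drop out, and commutativity is again equivalent to (\ref{com}) \cite{EHMM2,Ev}.

\section{Concluding remarks}

For rank one and two, equation (\ref{flow}) has at most two components, so diagonalizability is no restriction. This accounts for the special role of $SU(2)$, $SO(3)$, $SP(2)$ and $SU(3)$ in \cite{CG}. From rank three on, a non-radial current with one additional commuting charge must come from a $\vee$-system. From rank nine on, every such current is given by the explicit formulas of Theorem 2.

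For ranks $3$ to $7$, and for $su(9)$ and $so(16)$, we have reduced the problem to Weyl-invariant $\vee$-systems but have not listed them. Recent work on the classification of real $\vee$-systems can be found in \cite{BPV}. Densities containing $x$-derivatives of the currents were not considered.

\end{document}
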